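\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ex}{\mathrm{ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}

\title{On the Ramsey numbers of series-parallel graphs and $k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is series-parallel if it has no $K_4$ minor. Examples include trees, cycles, fans, books, outerplanar graphs, and wheels with a rim edge deleted. We prove that every series-parallel graph $H$ on $n\geq 3$ vertices satisfies $R(H)\leq 4n-6$. Equality holds if and only if $H$ is a book and there is a conference graph on $4n-7$ vertices, which is the case for infinitely many $n$. This is the exact analogue, for treewidth two, of the bound $2n-2$ that Burr and Erd\H{o}s conjectured for trees.

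For arbitrary treewidth, we prove that $R(T,H)\leq n+k(m-2)$ for every tree $T$ on $m$ vertices and every graph $H$ on $n>k$ vertices with treewidth at most $k$, and we give the corresponding Tur\'an bound. Both are attained infinitely often for every $k$.

The proofs use the counting argument from the recent solutions of the Erd\H{o}s--S\'os conjecture and Kalai's conjecture, which we reproduce in full.
\end{abstract}

\section{Introduction}

\subsection{Ramsey}

Given graphs $H_1$ and $H_2$, let $R(H_1,H_2)$ be the least $N$ for which every red/blue coloring of the edges of $K_N$ has a red $H_1$ or a blue $H_2$, and let $R(H)=R(H,H)$. Joining a new vertex to a cycle of length $\ell$, to a matching with $\ell$ edges, or to a star with $\ell$ edges gives the \emph{wheel} $W_\ell$, the \emph{fan} $F_\ell$, or the \emph{book} $B_\ell$ respectively. Thus $B_\ell$ consists of an edge, called the \emph{spine}, together with $\ell$ common neighbors of its ends, called the \emph{pages}.

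The Ramsey numbers of these graphs have been studied one family at a time. DeBiasio and Wimbish \cite{DW} proved that $5n-1\leq R(W_{2n})\leq 8n+664$, and Zhang and Chen \cite{ZC} obtained the same upper bound independently. Further results on wheels, fans, and wheels with a rim edge deleted appear in \cite{DW2, LKM, ZC, Fan}. Rousseau and Sheehan \cite{RS} proved that $R(B_\ell)\leq 4\ell+2$, with equality whenever $4\ell+1$ is a prime power. Each of these bounds is a small multiple of the number of vertices, so it is natural to look for a single sharp bound covering a whole class of graphs, with no restriction on the degrees.

The model for such a bound is the conjecture of Burr and Erd\H{o}s \cite{BE} that $R(T)\leq 2n-2$ for every tree $T$ on $n\geq 2$ vertices. Zhao \cite{Zhao} proved this for large $n$, and for all $n$ it is a consequence of the Erd\H{o}s--S\'os conjecture. Much less is known for larger classes. Chen and Schelp \cite{CS} showed that planar graphs have linear Ramsey numbers. Allen, Brightwell, and Skokan \cite{ABS} proved the bound $12n$ for large planar graphs of bounded degree, and B\"ottcher, Taraz, and W\"urfl \cite{BTW} proved it for almost all planar graphs. In the other direction, it is shown in \cite{ABS} that the cube of an $n$-vertex path has Ramsey number at least $4n-6$ when $4$ divides $n$, and the authors remark that they know of no planar graph with a larger Ramsey number.

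Forests are the graphs with no $K_3$ minor. We settle the problem for the next class, the \emph{series-parallel} graphs, which are those with no $K_4$ minor. A \emph{conference graph} is a $(2\lambda+2)$-regular graph on $4\lambda+5$ vertices in which adjacent vertices have $\lambda$ common neighbors and non-adjacent vertices have $\lambda+1$.

\begin{theorem}\label{thm:main}
For all integers $n\geq 3$ and all series-parallel graphs $H$ on $n$ vertices,
$$R(H)\leq 4n-6.$$
Equality holds if and only if $H=B_{n-2}$ and there exists a conference graph on $4n-7$ vertices.
\end{theorem}

Paley graphs are conference graphs, so the bound is attained whenever $4n-7$ is a prime power. Since consecutive primes congruent to $1$ modulo $4$ have ratio tending to $1$, the largest Ramsey number of an $n$-vertex series-parallel graph is $(4-o(1))n$ for all $n$. As far as we know, the best earlier bounds for this class were those for planar graphs.

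The proof starts from the argument for books in \cite{RS}. By Goodman's theorem \cite{Good}, in a 2-coloring of $K_N$ the average edge lies in at least $\frac{N-5}{4}$ monochromatic triangles. Rousseau and Sheehan use one edge which is at least average. We use the average itself: if the average edge of a graph lies in more than $n-3$ triangles, then the graph contains \emph{every} series-parallel graph on $n$ vertices (Theorem \ref{thm:count}). In particular, in every 2-coloring of $K_{4n-6}$, a single color contains all of them.

\subsubsection{The off-diagonal case}

The off-diagonal bounds for books in \cite{RS} also extend to the whole class.

\begin{theorem}\label{thm:off}
Let $H_1$ and $H_2$ be series-parallel graphs on $m$ and $n$ vertices respectively, where $3\leq m\leq n$.
\begin{enumerate}
\item If $(n-m)^2<6(m+n)-21$, then $R(H_1,H_2)\leq 2(m+n)-6$.
\item If $n=m+1$, then $R(H_1,H_2)\leq 4m-5$.
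\end{enumerate}
\end{theorem}

The second bound is attained by books whenever $2m-3$ is a prime power congruent to $1$ modulo $4$, by constructions of Wesley \cite{Wes} and of Lidick\'y, McKinley, Pfender, and Van Overberghe \cite{LMPV}.

\subsubsection{Trees versus $k$-trees}

A \emph{$k$-tree} is a graph obtained from $K_{k+1}$ by repeatedly adding a new vertex joined to a clique of order $k$. A graph on $n>k$ vertices has \emph{treewidth} at most $k$ if and only if it is a spanning subgraph of a $k$-tree. It is well known that the series-parallel graphs are exactly the graphs of treewidth at most $2$. Wheels have treewidth $3$.

One of the main topics of \cite{DW} is the Ramsey number of a star versus a wheel. The next theorem allows any tree in place of the star and any graph of given treewidth in place of the wheel.

\begin{theorem}\label{thm:tree}
Let $k\geq 1$, let $T$ be a tree on $m\geq 2$ vertices, and let $H$ be a graph on $n>k$ vertices with treewidth at most $k$. Then
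$$R(T,H)\leq n+k(m-2).$$
Equality holds for every $T$ if $m-1$ divides $n-k-1$ and $H$ is the join of $K_k$ with an independent set.
\end{theorem}

The case $n=k+1$ is Chv\'atal's theorem \cite{Chv} on trees versus complete graphs. Trees versus books were studied by Erd\H{o}s, Faudree, Rousseau, and Schelp \cite{EFRS}.

\subsection{Tur\'an}

Let $\ex(N,H)$ be the largest number of edges in an $N$-vertex graph with no copy of $H$. We deduce Theorem \ref{thm:tree} from the following bound.

\begin{theorem}\label{thm:turan}
Let $k\geq 1$ and let $H$ be a graph on $n>k$ vertices with treewidth at most $k$. For all $N$,
$$\ex(N,H)\leq \frac{k-1}{2k}N^2+\frac{n-k-1}{2k}N.$$
\end{theorem}

For $n=k+1$ this is Tur\'an's bound, and for $k=1$ it is the Erd\H{o}s--S\'os bound. DeBiasio and Wimbish ask about the Tur\'an numbers of wheels whose length is comparable to $N$. Theorem \ref{thm:turan} gives $\ex(N,W_\ell)\leq \frac{N^2}{3}+\frac{\ell-3}{6}N$ for all $\ell\geq 3$, although we do not claim that this is tight for wheels.

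\subsection{Notation}

We write $\kappa_j(G)$, or just $\kappa_j$, for the number of cliques of order $j$ in a graph $G$. If $F$ is a set of vertices, then $N(F)$ is the set of their \emph{common} neighbors. The cliques of order $k+1$ in a $k$-tree are its \emph{cells} and the cliques of order $k$ are its \emph{faces}. A $k$-tree on $n$ vertices has $n-k$ cells, and each of its faces lies in a cell. In a 2-colored complete graph, $G_R$ and $G_B$ denote the red and blue graphs, and $d_R(v)$ and $d_B(v)$ denote the degrees of $v$ in them.

\subsection{Overview}

In Section \ref{sec:count} we prove the counting theorem and describe what happens when it is tight. Section \ref{sec:sp} contains the proofs of Theorems \ref{thm:main} and \ref{thm:off}, and Section \ref{sec:tree} contains those of Theorems \ref{thm:tree} and \ref{thm:turan}. We close with open problems in Section \ref{sec:conc}.

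The counting theorem, Theorem \ref{thm:count}, is not ours. It is the shadow form of Kalai's conjecture on tight trees (see \cite{FF}), applied to the hypergraph of cliques of a graph. Its proof is the permutation argument from the 2026 solution of the Erd\H{o}s--S\'os conjecture, credited to the AI system GPT-6 Astra, which Mubayi and Verstra\"ete extended to tight trees. These two attributions are from memory, so we give a complete proof and rely on neither work. Our upper bounds come from combining this theorem with the inequalities of Goodman and of Moon and Moser. The characterization of equality needs two further arguments: an analysis of when the count is tight (Lemma \ref{lem:tight}), and a parity argument which uses both colors at once (Section \ref{sec:eq}).

\section{Counting cliques}\label{sec:count}

We use the standard facts that a $k$-tree can be built starting from any one of its cells, and that deleting a vertex of degree $k$ from a $k$-tree with at least two cells leaves a $k$-tree. A \emph{split} of a $k$-tree $H$ is a pair of $k$-trees $(H_1,H_2)$ with $H=H_1\cup H_2$ such that $V(H_1)\cap V(H_2)$ is a face of both. The numbers of cells of $H_1$ and $H_2$ then add up to that of $H$.

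\begin{lemma}\label{lem:split}
Let $C$ be a cell of a $k$-tree $H$ with at least two cells. Then $H$ has a split $(H_1,H_2)$ such that $V(H_1)\cap V(H_2)\subseteq C\subseteq V(H_1)$.
\end{lemma}

\begin{proof}
Build $H$ starting from $C$. The first new vertex $z$ is joined to a face $f\subseteq C$. Begin with $H_1=H[C]$ and $H_2=H[f\cup\{z\}]$. Each later vertex is joined to a face. As there are no edges between $H_1-f$ and $H_2-f$, this face lies in $H_1$ or in $H_2$, and we add the new vertex to one of them which contains the face.
\end{proof}

\begin{theorem}\label{thm:count}
Let $H$ be a $k$-tree with $t$ cells. If a graph $G$ contains no copy of $H$, then
\begin{equation}\label{eq:count}
(k+1)\,\kappa_{k+1}(G)\leq (t-1)\,\kappa_k(G).
\end{equation}
\end{theorem}

\begin{proof}
Let $G$ have $N$ vertices; we may assume that $N>k$. A \emph{list} is a pair $(F,X)$, where $F$ is an ordered clique of order $k$ in $G$ and $X$ is an ordering of the other vertices. A \emph{state} is a quadruple $(F,A,v,Z)$ such that $v\in N(F)$ and $(F,AvZ)$ is a list, where $AvZ$ denotes concatenation and the sequences $A$ and $Z$ may be empty. So a state is a list in which one vertex of $N(F)$ has been marked. The number of lists and the number of states are respectively
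\begin{equation}\label{eq:LS}
L=k!\,\kappa_k\,(N-k)!\qquad\text{and}\qquad S=(k+1)!\,\kappa_{k+1}\,(N-k)!.
\end{equation}

Let $J$ be a $k$-tree and let $C=(c_1,\dots,c_{k+1})$ be an ordered cell of $J$. Call a state $(F,A,v,Z)$ \emph{good} for $(J,C)$ if there is an embedding of $J$ in $G$ which maps $(c_1,\dots,c_k)$ to $F$ in order, maps $c_{k+1}$ to $v$, and maps all other vertices into $A$. Otherwise call it \emph{bad}. Goodness does not depend on $Z$. Let $b(J,C)$ be the number of bad states. Permuting the $k+1$ entries of $(F,v)$, with $A$ and $Z$ fixed, is a bijection on the set of states, so $b(J,C)$ does not depend on how $C$ is ordered.

\begin{claim}\label{clm:glue}
Let $(J_1,J_2)$ be a split of $J$ with common face $f$. For $i\in\{1,2\}$, let $C_i$ be a cell of $J_i$ containing $f$, ordered so that it begins with a fixed ordering of $f$. Let $L^*$ be the number of lists which have at least one state that is good for $(J_2,C_2)$. Then
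$$b(J,C_1)\leq b(J_1,C_1)+b(J_2,C_2)+L^*.$$
\end{claim}

\begin{proofclaim}
Suppose that the list $(F,X)$ has a state which is good for $(J_2,C_2)$. Define its \emph{head} to be the initial segment of $X$ which ends at the earliest mark giving such a state.

Consider the states which are bad for $(J,C_1)$. If the list has no head, or the mark comes before the last vertex of the head, then the state is also bad for $(J_2,C_2)$. There are at most $b(J_2,C_2)$ states of this kind. There are at most $L^*$ states in which the mark is the last vertex of the head. Every remaining state has the form $(F,WA,v,Z)$, where $W$ is the head, and we apply the map
$$(F,WA,v,Z)\longmapsto (F,A,v,WZ).$$
The image is bad for $(J_1,C_1)$. Indeed, $J_2$ has an embedding in $F\cup W$ which maps $f$ to $F$. If the image were good, then this embedding and that of $J_1$ would meet only in $F$, and their union would make the original state good for $(J,C_1)$.

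The map is also injective, since $W$ can be recovered from the image. It is the shortest initial segment $W'w$ of $WZ$ such that $w\in N(F)$ and the states beginning with $(F,W',w)$ are good for $(J_2,C_2)$. So at most $b(J_1,C_1)$ states remain.
\end{proofclaim}

We now show by induction on $s$ that for every $k$-tree $J$ with $s$ cells and every cell $C$ of $J$,
\begin{equation}\label{eq:bad}
b(J,C)\leq (s-1)L.
\end{equation}
If $s=1$, then every state is good. Otherwise take the split given by Lemma \ref{lem:split}, and say that its parts have $s_1$ and $s_2$ cells. Claim \ref{clm:glue} with $C_1=C$ gives $b(J,C)\leq (s_1-1)L+(s_2-1)L+L=(s-1)L$.

Since $G$ contains no copy of $H$, every state is bad for $H$. Hence $S\leq (t-1)L$, which by \eqref{eq:LS} is \eqref{eq:count}.
\end{proof}

Equality in \eqref{eq:count} is a statement about an average, but it turns out to force a rigid structure at every clique.

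\begin{lemma}\label{lem:tight}
Let $H$ be a $k$-tree with $t\geq 2$ cells, and let $c$ be a vertex of degree $k$ in $H$ with neighborhood $f$. Suppose that $G$ contains no copy of $H$ and that equality holds in \eqref{eq:count}. Then for every clique $F$ of order $k$ in $G$,
\begin{enumerate}
\item $|N(F)|=t-1$, and
\item there is an embedding of $H-c$ in $G$ which maps $f$ to $F$ and whose image is exactly $F\cup N(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ has a clique of order $k$, then by the assumed equality it has one of order $k+1$, so we may use the notation of the previous proof. Apply Claim \ref{clm:glue} to the split with $J_1=H[f\cup\{c\}]$ and $J_2=H-c$. All states are bad for $H$ and none is bad for $J_1$. So by \eqref{eq:bad},
$$(t-1)L=S\leq (t-2)L+L^*.$$
Thus $L^*=L$; that is, every list has a state which is good for $H-c$.

Given $F$, take a list $(F,X)$ in which the vertices of $N(F)$ come first. A good state in this list gives an embedding of $H-c$ in $F\cup N(F)$ which maps $f$ to $F$. Since $H-c$ has $k+t-1$ vertices, we get $|N(F)|\geq t-1$. This holds for every $F$, while the average value of $|N(F)|$ is $(k+1)\kappa_{k+1}/\kappa_k=t-1$. This proves the first statement, and the second follows.
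\end{proof}

\section{Series-parallel graphs}\label{sec:sp}

\subsection{Lower bound}

Call a 2-coloring of $K_{4\lambda+5}$ a \emph{conference coloring} if every vertex has $2\lambda+2$ neighbors in each color and every edge lies in exactly $\lambda$ monochromatic triangles. In any 2-coloring of $K_{4\lambda+5}$ with these degrees, the ends of a blue edge satisfy
\begin{equation}\label{eq:conf}
\#\{\text{common red neighbors}\}=\#\{\text{common blue neighbors}\}+1,
\end{equation}
since each end has $2\lambda+2$ red neighbors among the other $4\lambda+3$ vertices. The same holds with the colors exchanged. So a coloring is a conference coloring if and only if its red graph is a conference graph. The following example is due to Rousseau and Sheehan \cite{RS}.

\begin{example}\label{ex:conf}
If there is a conference graph on $4n-7$ vertices, then $R(B_{n-2})\geq 4n-6$.
\end{example}

\begin{proof}
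In the corresponding conference coloring we have $\lambda=n-3$, so no edge is the spine of a monochromatic book with $n-2$ pages.
\end{proof}

\subsection{Upper bound}

Given a 2-coloring of $K_N$, set $\xi_v=d_R(v)-\frac{N-1}{2}$ for each vertex $v$. The number of triangles which are not monochromatic is $\frac12\sum_v d_R(v)d_B(v)$, and $d_R(v)d_B(v)=\frac{(N-1)^2}{4}-\xi_v^2$. This gives Goodman's identity \cite{Good},
\begin{equation}\label{eq:goodman}
3\kappa_3(G_R)+3\kappa_3(G_B)=\binom N2\frac{N-5}{4}+\frac32\sum_v\xi_v^2 .
\end{equation}

\begin{lemma}\label{lem:main}
Let $H_1$ and $H_2$ be $2$-trees on $m$ and $n$ vertices respectively. If a 2-coloring of $K_N$ has no red $H_1$ and no blue $H_2$, then
\begin{equation}\label{eq:main}
\binom N2\frac{N+7-2(m+n)}{4}+\frac12\sum_v\big(3\xi_v^2+(n-m)\xi_v\big)\leq 0 .
\end{equation}
If equality holds here, then equality holds in \eqref{eq:count} in both colors.
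\end{lemma}

\begin{proof}
The graphs $H_1$ and $H_2$ have $m-2$ and $n-2$ cells. The numbers of red and blue edges are $\frac12\binom N2+\frac12\sum_v\xi_v$ and $\frac12\binom N2-\frac12\sum_v\xi_v$. So Theorem \ref{thm:count} gives
\begin{align*}
3\kappa_3(G_R)+3\kappa_3(G_B)&\leq (m-3)\kappa_2(G_R)+(n-3)\kappa_2(G_B)\\
&=\binom N2\frac{m+n-6}{2}-\frac{n-m}{2}\sum_v\xi_v .
\end{align*}
Comparing this with \eqref{eq:goodman} proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
We may assume that $H$ is a $2$-tree. If $m=n$ and $N=4n-6$, then the left side of \eqref{eq:main} is positive. So every 2-coloring of $K_{4n-6}$ has a monochromatic $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:off}]
We may assume that $H_1$ and $H_2$ are $2$-trees. Suppose that a 2-coloring of $K_N$ has no red $H_1$ and no blue $H_2$.

First let $N=2(m+n)-6$. Since $3\xi^2+(n-m)\xi\geq -\frac{(n-m)^2}{12}$ for all real $\xi$, \eqref{eq:main} gives $\frac{N(N-1)}{8}\leq \frac{N(n-m)^2}{24}$. Thus $(n-m)^2\geq 3(N-1)=6(m+n)-21$, which proves the first statement.

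Now let $n=m+1$ and $N=4m-5$. The first term of \eqref{eq:main} is zero and each $\xi_v$ is an integer. As $3\xi^2+\xi>0$ for every nonzero integer $\xi$, we have $\xi_v=0$ for all $v$. So $G_R$ is regular of odd degree $2m-3$ on an odd number of vertices, which is impossible.
\end{proof}

\subsection{The case of equality}\label{sec:eq}

We first need a simple property of $2$-trees.

\begin{lemma}\label{lem:leaves}
Every $2$-tree $H$ which is not a book has two non-adjacent vertices of degree $2$ whose neighborhoods are different.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, which is at least $5$. Let $c$ be the last vertex added in a construction of $H$. If $H-c$ is a book, then it has at least two pages, and $c$ is joined to exactly one of them because $H$ is not a book. In this case take $c$ and another page.

Otherwise let $c_1,c_2$ be the vertices of $H-c$ given by induction. They are non-adjacent, so $c$ is joined to at most one of them. If it is joined to neither, take $c_1$ and $c_2$. If it is joined to $c_1$, say, take $c$ and $c_2$; their neighborhoods differ since only the first contains $c_1$.
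\end{proof}

\begin{proof}[Proof of the characterization of equality in Theorem \ref{thm:main}]
One direction is Example \ref{ex:conf}. For the other, set $\lambda=n-3$ and suppose that some 2-coloring of $K_{4n-7}=K_{4\lambda+5}$ has no monochromatic $H$. Let $H^+$ be a $2$-tree on $n$ vertices which contains $H$, and note that there is no monochromatic $H^+$ either.

The first term of \eqref{eq:main} is zero, so $\xi_v=0$ for all $v$ and equality holds in \eqref{eq:count} in both colors. Hence every vertex has $2\lambda+2$ neighbors in each color. Also every edge lies in exactly $\lambda$ monochromatic triangles: this follows from Lemma \ref{lem:tight} if $n\geq 4$, and is immediate if $n=3$. So we have a conference coloring, and it remains to prove that $H=B_{n-2}$.

We first show that $H^+$ is a book. Suppose not; then $n\geq 5$ and $\lambda\geq 2$. Call a red triangle $U$ \emph{special} if every vertex outside $U$ has an odd number of red neighbors in $U$, and at least one such vertex has three. Define special blue triangles in the same way.

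\begin{claim}\label{clm:special}
Every edge lies in a special triangle of its own color.
\end{claim}

\begin{proofclaim}
By symmetry it is enough to consider a red edge $F$, and we work in $G_R$ throughout. For an edge $E$, let $S(E)=E\cup N(E)$; all of these sets have size $\lambda+2$. Let $c$ and $c'$ be the vertices of $H^+$ given by Lemma \ref{lem:leaves}, and let $f\neq f'$ be their neighborhoods. By Lemma \ref{lem:tight}, there is an embedding $\phi$ of $H^+-c$ with $\phi(f)=F$ whose image is $S(F)$. Since $c$ and $c'$ are non-adjacent, we have $\phi(c')\in N(F)$, and $F':=\phi(f')$ is an edge inside $S(F)$ which is different from $F$.

Suppose that $F'$ has a common neighbor $y\notin S(F)$. Then we can move $c'$ to $y$ and map $c$ to the vacated vertex $\phi(c')$. This gives a red $H^+$, a contradiction. So $S(F')\subseteq S(F)$, and as the two sets have the same size, $S(F')=S(F)$.

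Choose $x\in F'\setminus F$ and set $U=F\cup\{x\}$. Each vertex of $U$ is adjacent to all other vertices of $S(F)$. In particular, the $\lambda-1\geq 1$ vertices of $S(F)\setminus U$ have three neighbors in $U$. Any two vertices of $U$ already have $\lambda$ common neighbors inside $S(F)$, so every vertex outside $S(F)$ has at most one neighbor in $U$. On the other hand, each vertex of $U$ has $(2\lambda+2)-(\lambda+1)=\lambda+1$ neighbors outside $S(F)$, and there are exactly $3\lambda+3$ vertices outside $S(F)$. So each of these vertices has exactly one neighbor in $U$, and $U$ is special.
\end{proofclaim}

Let $U$ be a special red triangle and let $a\notin U$ be a vertex which sends three red edges to $U$. Applying Claim \ref{clm:special} to a blue edge at $a$, we get a special blue triangle $U'$ containing $a$. The other two vertices of $U'$ are blue neighbors of $a$, so $U$ and $U'$ are disjoint. Each of the three vertices of $U'$ sends an odd number of red edges to $U$, so the number of red edges between $U$ and $U'$ is odd. Each of the three vertices of $U$ sends an odd number of blue edges to $U'$, so the number of blue edges between them is also odd. This is impossible, since there are nine edges in all. Therefore $H^+=B_{n-2}$.

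Finally, suppose that $H$ is missing an edge of $H^+$. If it is missing the spine, then $H\subseteq K_{2,n-2}$. By \eqref{eq:conf}, the ends of any blue edge have $\lambda+1=n-2$ common red neighbors, so there is a red $H$. Otherwise $H$ is contained in the graph formed by an edge, $n-3$ common neighbors of its ends, and one further neighbor of one end. Any red edge $uv$ has $\lambda=n-3$ common red neighbors, and $u$ has $\lambda+1$ red neighbors besides these and $v$, so again there is a red $H$. Both cases are contradictions, and thus $H=B_{n-2}$.
\end{proof}

\section{Trees versus $k$-trees}\label{sec:tree}

\subsection{Lower bound}

\begin{example}\label{ex:multi}
Let $H$ be the join of $K_k$ with an independent set of size $n-k$, let $s$ be a positive integer which divides $n-k-1$, and let $N=ks+n-k-1$. Then Theorem \ref{thm:turan} is tight for $H$ and $N$. Furthermore, $R(T,H)\geq n+k(s-1)$ for every tree $T$ on $s+1$ vertices.
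\end{example}

\begin{proof}
Let $G$ be the complete multipartite graph on $N$ vertices with all parts of size $s$. Every clique of order $k$ in $G$ has exactly $N-ks=n-k-1$ common neighbors, so $G$ has no copy of $H$. It is regular of degree $N-s=\frac{(k-1)N+n-k-1}{k}$, which matches the bound in Theorem \ref{thm:turan}. The components of its complement have $s$ vertices, so the complement has no copy of $T$. Hence $R(T,H)\geq N+1=n+k(s-1)$.
\end{proof}

\subsection{Upper bound}

When $\kappa_j>0$, let $e_j=(j+1)\kappa_{j+1}/\kappa_j$ be the average number of common neighbors of a clique of order $j$. In particular, $e_1$ is the average degree. We use the following classical inequality.

\begin{theorem}[Moon, Moser \cite{MM}]\label{thm:MM}
Let $G$ be a graph on $N$ vertices and let $j\geq 2$. If $\kappa_j>0$, then $(j-1)e_j\geq je_{j-1}-N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
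We may assume that $H$ is a $k$-tree, so that it has $n-k$ cells. Let $G$ be a graph on $N$ vertices with more edges than the stated bound. Its average degree $d$ then satisfies
$$N-k(N-d)>n-k-1\geq 0.$$
We show by induction that $\kappa_j>0$ and $e_j\geq N-j(N-d)$ for all $1\leq j\leq k$. This is clear for $j=1$. If $2\leq j\leq k$ and it holds for $j-1$, then $e_{j-1}>0$ and so $\kappa_j>0$. Theorem \ref{thm:MM} now gives
$$N-e_j\leq \frac{j}{j-1}(N-e_{j-1})\leq j(N-d),$$
as required. Thus $e_k>n-k-1$, and $G$ contains $H$ by Theorem \ref{thm:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $N=n+k(m-2)$ and consider a 2-coloring of $K_N$ with no red $T$. By Theorem \ref{thm:count} with $k=1$, the red graph has average degree at most $m-2$. So the average degree $d$ of the blue graph satisfies $N-d\leq m-1$, and therefore $N-k(N-d)\geq n-k$. This means that the blue graph has more edges than the bound in Theorem \ref{thm:turan}, so it contains $H$. The statement about equality is Example \ref{ex:multi} with $s=m-1$.
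\end{proof}

\section{Conclusion}\label{sec:conc}

\subsection{Wheels and planar graphs}

Theorem \ref{thm:main} does not cover the wheel itself, and we have not determined the best constant for planar graphs. For treewidth $3$, Theorem \ref{thm:count} would require a lower bound on the ratio of monochromatic copies of $K_4$ to monochromatic triangles. Here the argument breaks down, since Thomason \cite{Tho} showed that the analogue of Goodman's theorem fails for $K_4$. Nevertheless, books and cubes of paths both give the lower bound $4n-6$ by entirely different colorings, and we expect that the constant $4$ is correct.

\begin{conjecture}
Every planar graph $H$ on $n$ vertices satisfies $R(H)\leq (4+o(1))n$.
\end{conjecture}

\subsection{Outerplanar graphs and the number of edges}

By Theorem \ref{thm:main}, every outerplanar graph on $n\geq 5$ vertices has Ramsey number at most $4n-7$. This should be far from tight, because an outerplanar graph contains no book with three pages. The square of a path is outerplanar, and Allen, Mergoni Cecchelli, Roberts, and Skokan \cite{AMRS} showed that its Ramsey number is $3n+O(1)$.

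\begin{problem}
Does every outerplanar graph $H$ on $n$ vertices satisfy $R(H)\leq (3+o(1))n$?
\end{problem}

Finally, a tree on $n$ vertices has $n-1$ edges and a $2$-tree has $2n-3$. So the bounds $2n-2$ and $4n-6$ are both exactly twice the number of edges, which suggests a common generalization.

\begin{problem}
Does every connected series-parallel graph $H$ with $e\geq 1$ edges satisfy $R(H)\leq 2e$?
\end{problem}

\end{document}
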